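\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\den}{den}

\title{No Convex Body in $\mathbb{R}^2$ Is Divisible into\\ Three Congruent Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A set is $m$-divisible if it is the disjoint union of $m$ congruent sets, which need not be measurable. The study of this notion for convex bodies goes back to a problem of van der Waerden from 1949. Kiss and Laczkovich showed that the ball in $\mathbb{R}^3$ is $m$-divisible for all $m \geq 22$. In the plane, three pieces have been ruled out for a typical convex body by Richter, and for the disc in unpublished work of Kiss and Somlai.

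We prove that no convex body in the plane is $3$-divisible. The main step is a rigidity result: if three isometric copies of a non-zero function with bounded support add up to zero, then the isometries between the copies have a common fixed point or preserve a hexagonal lattice.

We also show that if three congruent sets partition the disc up to a null set or a meagre set, then the congruences fix the centre. This answers a question of Stein for three tiles, with no assumption on their topology.
\end{abstract}

\section{Introduction}

\begin{definition}
A set $C \subset \mathbb{R}^d$ is ``$m$-divisible'' if there are a set $A$ and isometries $g_1,\ldots,g_m$ such that $C$ is the disjoint union of $g_1A,\ldots,g_mA$. A ``convex body'' is a compact convex set with non-empty interior.
\end{definition}

Reflections are allowed, and $A$ is arbitrary, but every point of $C$ has to be covered exactly once. The first result on this notion solves a problem posed by van der Waerden~\cite{vdW}:

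\begin{theorem}
The closed disc is not $2$-divisible.
\end{theorem}

Wagon~\cite{Wagon} extended this by proving that a ball in $\mathbb{R}^d$ is not $m$-divisible for $2 \leq m \leq d$. For further work on balls and on general convex bodies, see~\cite{Hertel,Richter98} and their references. Convex bodies can nevertheless be divisible. Kiss and Laczkovich~\cite{KL} proved that the ball in $\mathbb{R}^3$ is $m$-divisible for every $m \geq 22$, and Kiss and Somlai~\cite{KS} obtained similar results for $d=4$ and $d \geq 6$. Their pieces are constructed with the axiom of choice, so a proof of indivisibility has to deal with very irregular sets. In the plane, the first case beyond van der Waerden's is the following.

\begin{question}\label{Q:three}
Is there a $3$-divisible convex body in $\mathbb{R}^2$?
\end{question}

We know of two partial answers. Richter~\cite{Richter08} proved that a typical convex body, in the sense of Baire category, is not $m$-divisible for any $m \geq 2$. His criterion requires the sets $g_i^{-1}(\partial C)$ to overlap only in measure zero, and so it does not decide the question for polygons or for symmetric bodies. Kiss and Somlai report in~\cite{KS} that they showed in 2012, in an unpublished paper, that the disc is not $3$-divisible.

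\medskip We settle Question~\ref{Q:three} for all convex bodies.

\begin{theorem}\label{Thm:main}
No convex body in $\mathbb{R}^2$ is the disjoint union of three congruent sets.
\end{theorem}

The case of the disc is due to Kiss and Somlai, whose argument we have not seen. We are not aware of an earlier proof for the square or for the equilateral triangle.

\bigskip

Our second result concerns tilings, in which the pieces may share boundary points.

\begin{definition}
A ``monohedral tiling'' of a convex body $C$ is a finite family of congruent compact sets with pairwise disjoint interiors whose union is $C$.
\end{definition}

Stein asked whether the disc has a monohedral tiling in which the centre is an interior point of a tile~\cite[Problem C6]{CFG}. There are tilings with twelve tiles in which some tiles miss the centre, see~\cite{HW}. Kurusa, L\'angi and V\'igh~\cite{KLV} proved that a monohedral tiling of the disc by at most three \emph{topological discs} is rotationally generated, which gives a negative answer for such tilings. We obtain the negative answer for three arbitrary tiles.

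\begin{theorem}\label{Thm:disc}
Let $A \subset \mathbb{R}^2$ be any set, and let $g_1,g_2,g_3$ be isometries such that $g_1A,g_2A,g_3A$ partition a disc up to a null set, or up to a meagre set. Then all the isometries $g_ig_j^{-1}$ fix the centre of the disc. In particular, in a monohedral tiling of the disc with three tiles, the centre is a boundary point of every tile.
\end{theorem}

Section~\ref{sec:main} contains the proof of Theorem~\ref{Thm:main}, most of which is devoted to a rigidity statement, Proposition~\ref{Prop:rigid}. In Section~\ref{sec:disc} we deduce Theorem~\ref{Thm:disc} from the same proposition.

\section{Proof of Theorem~\ref{Thm:main}}
\label{sec:main}

\subsection{Some basic facts from geometry and algebra}
\label{sec:facts}

We identify the plane with $\C$, and write $\omega=e^{2\pi i/3}$. An isometry $g$ acts on functions by $gf=f\circ g^{-1}$. For $|\rho|=1$, the action of the rotation $z \mapsto \rho z$ is denoted by $\sigma_\rho$. The action of the reflection $z \mapsto \bar z$ is denoted by $f \mapsto f^*$.

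\medskip \noindent \emph{The Euler characteristic.} Let $\cC$ be the complex linear span of the indicators of the compact convex sets in the plane. It is closed under products. By a theorem of Hadwiger (see~\cite[Chapter 5]{KR}), there is a unique linear functional $\eu$ on $\cC$ that equals $1$ on the indicator of every non-empty compact convex set. It is invariant under isometries. If $f \in \cC$ is integer-valued, then $\eu(f)$ is an integer. Indeed, if $f$ is a combination of $1_{C_1},\ldots,1_{C_n}$, then $f$ is an integer combination of the functions $\prod_{i \in I}1_{C_i}\prod_{i \notin I}(1-1_{C_i})$ with $I \neq \emptyset$.

\medskip \noindent \emph{Finite sums of translations.} Let $R$ be the ring of finite sums $q=\sum c_zt^z$, where $z,c_z \in \C$ and $t^z$ is the translation by $z$. Let $K$ be its field of fractions. The points $z$ with $c_z \neq 0$ are the \emph{exponents} of $q$. We put $\|q\|_1=\sum|c_z|$, and denote by $R_a$ the set of sums whose exponents satisfy $|z| \leq a$. Rotations act on $R$ by $\sigma_\rho t^z=t^{\rho z}$.

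The convex hull of the exponents of $q$ is its \emph{Newton polygon}. The Newton polygon of a product is the Minkowski sum of the polygons of the factors. In particular, perimeters add, where a segment is regarded as a polygon with two edges. The units of $R$ are the monomials.

Any finite subset of $R$ lies in a ring of Laurent polynomials $\C[E]$, where $E$ is a finitely generated subgroup of the plane. This ring has unique factorization. If $E \subset E'$, then $\C[E']$ is a free $\C[E]$-module, and so coprime elements stay coprime. Hence greatest common divisors exist in $R$, and every matrix $T$ over $K$ has a least common denominator $\den(T)$.

\medskip \noindent \emph{Local subspaces.} Let $\cF$ be the space of all complex functions on the plane that vanish outside a bounded set. Call a subspace $\cN \subset \cF$ \emph{local} if it is invariant under isometries, and contains every $f \in \cF$ that agrees near each point with some member of $\cN$. The zero subspace is local. So is $\cC$, as one sees by cutting the plane into small half-open squares.

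Let $\cN$ be local and put $M=\cF/\cN$. The \emph{support} of $f \in M$ is the set of points near which $f$ agrees with no member of $\cN$. It is compact, and it is empty only if $f=0$. The $R$-module $M$ is torsion-free: if $z$ is the lexicographically largest exponent of $q \neq 0$, and $x$ is the lexicographically largest point of the support of $f \neq 0$, then $z+x$ is in the support of $qf$. We therefore regard $M$ as a subset of the $K$-vector space $K \otimes_R M$.

\medskip \noindent \emph{Power series.} Let $\cO$ be the ring of convergent power series in $\xi_1,\xi_2$, and let $\fm$ be its maximal ideal. We embed $R$ in $\cO$, and the formal power series in $\xi_1,\xi_2$ in the field $\cL=\C(w)((\lambda))$, by
\[
t^z=\exp(z\xi_1+\bar z\xi_2), \qquad \xi_1=\lambda w, \qquad \xi_2=\lambda/w.
\]
The rotation $\sigma_\rho$ extends to $\cL$ by $w \mapsto \rho w$. A non-zero element of $R$ is divisible in $\cO$ by neither $\xi_1$ nor $\xi_2$, since exponentials with distinct frequencies are linearly independent.

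Write $\|\cdot\|_\varepsilon$ for the maximum norm on the polydisc $|\xi_1|,|\xi_2| \leq \varepsilon$. If $0 \neq h \in \cO$ and $\varepsilon$ is small, then all holomorphic functions $\phi$ on this polydisc satisfy
\begin{equation}\label{eq:division}
\|\phi\|_{\varepsilon/2} \leq C(h,\varepsilon)\,\|h\phi\|_\varepsilon .
\end{equation}
This follows from the sub-mean value inequality for $\log|\phi|$ and the local integrability of $\log|h|$. The same constant serves for all $\sigma_\rho h$.

\medskip \noindent \emph{Reflexive hulls.} Let $\Lambda_0$ be a finitely generated $\cO$-module that spans a vector space over the field of fractions of $\cO$. The intersection of its localizations at the primes of height one is its \emph{reflexive hull}. This hull is a free module, because $\cO$ is a regular local ring of dimension two. Two such modules in the same vector space have equal localizations at all but finitely many primes of height one. See~\cite[Chapter VII, \S4]{Bourbaki} and~\cite[\S\S1.3--1.4]{BH}.

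\medskip \noindent \emph{Perturbed products.} Let $B$ be an $r \times r$ matrix, let $0<\eta \leq 1$, and suppose that $\|B_n-B\| \leq \eta^r$ for all $n$. If $\varrho(B)$ is the spectral radius of $B$, then
\begin{equation}\label{eq:perturb}
\liminf_{n} \|B_n\cdots B_1\|^{1/n} \geq \varrho(B)-C\eta,
\end{equation}
where $C$ depends only on $r$ and on a bound for $\|B\|$. To see this, make $B$ upper triangular by a unitary change of basis, and conjugate by $\mathrm{diag}(1,\eta,\ldots,\eta^{r-1})$. Now all $B_n$ are within $\eta'=O(\eta)$ of one diagonal matrix. Order the moduli of its entries as $m_1 \geq \cdots \geq m_r$. Let $j$ be the first index with $m_j-m_{j+1}>4\eta'$, or $j=r$ if there is none, and split vectors as $(y',y'')$ after the $j$-th coordinate. The cone $|y''| \leq |y'|$ is mapped into itself, and on it each $B_n$ multiplies $|y'|$ by at least $m_j-2\eta' \geq m_1-4r\eta'$.

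\subsection{Proof of the theorem}

\noindent \textbf{Theorem~\ref{Thm:main}.} \emph{No convex body in $\mathbb{R}^2$ is the disjoint union of three congruent sets.}

\medskip We begin by reducing the theorem to a statement about a linear equation with three terms. An informal account of the proof of that statement follows, and then the proof itself.

\subsubsection{Reduction to a three-term equation}

Say that three isometries are in \emph{normal form} if
\[
g_1(z)=e^{-i\beta}z, \qquad g_2(z)=e^{i\gamma}z, \qquad g_3(z)=z+1 \ \mbox{ or } \ g_3(z)=\bar z+1,
\]
where $\beta,\gamma$ are real and $\alpha=\beta+\gamma$ satisfies $0<\alpha \leq \pi$.

\begin{proposition}\label{Prop:rigid}
Let $\cN$ be a local subspace, and let $g_1,g_2,g_3$ be in normal form. If some non-zero $f \in \cF/\cN$ satisfies
\begin{equation}\label{eq:three}
g_1f+g_2f+g_3f=0,
\end{equation}
then $\beta$ and $\gamma$ are multiples of $\pi/3$.
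\end{proposition}

\begin{observation}\label{Obs:general}
Proposition~\ref{Prop:rigid} implies the following for arbitrary isometries $g_1,g_2,g_3$. If~\eqref{eq:three} has a non-zero solution in $\cF/\cN$, then the maps $g_ig_j^{-1}$ have a common fixed point, or all of them preserve one similar copy of the hexagonal lattice $\Z[\omega]$.
\end{observation}

\begin{proof}
We may rescale the plane, and replace all $g_i$ by $hg_ih'$ for fixed isometries $h,h'$. So we may assume that $g_1$ and $g_2$ preserve orientation.

Suppose that $g_1,g_2$ have the same linear part. We may then take them to be translations. Since $M$ is torsion-free, $g_3$ is not a translation. If $g_3$ reverses orientation, we may take its linear part to be $z \mapsto \bar z$. Then~\eqref{eq:three} reads $f^*=qf$, where the coefficients of $q \in R$ add up to $-2$. It follows that $f=q^*qf$, and so $q^*q=1$, although the coefficients of $q^*q$ add up to $4$. Hence $g_3$ is a rotation, and we exchange it with $g_2$.

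In all cases $g_1^{-1}g_2$ is now a non-trivial rotation, and so $g_1c=g_2c$ for some point $c$. If also $g_3c=g_1c$, then this point is fixed by all $g_ig_j^{-1}$. Otherwise, we can arrange that $c=g_1c=0$ and $g_3c=1$, and bring the isometries to normal form. By the proposition, they then preserve $\Z[\omega]$.
\end{proof}

\begin{observation}
Proposition~\ref{Prop:rigid} implies Theorem~\ref{Thm:main}.
\end{observation}

\begin{proof}
Suppose that the convex body $C$ is the disjoint union of $g_1A,g_2A,g_3A$. Then $1_A \notin \cC$, for otherwise the integer $\eu(1_A)$ would be $1/3$. Thus $1_A$ is a non-zero solution of~\eqref{eq:three} in $\cF/\cC$, and Observation~\ref{Obs:general} applies.

Suppose that the maps $g_ig_j^{-1}$ fix a point $p$. Let $x$ be the unique point of $C$ nearest to $p$, say $x \in g_1A$. The point $g_2g_1^{-1}x \in g_2A$ is equally near to $p$, and so it equals $x$. This contradicts disjointness.

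Suppose that they preserve a hexagonal lattice. The symmetry group $G$ of this lattice is generated by the reflections in the sides of a closed triangle $F$, and $F$ meets each $G$-orbit exactly once. Define $n(x)=|Gx \cap C|$ for $x \in F$, and $n(x)=0$ elsewhere. The three pieces meet each orbit in equally many points, so $n/3$ is integer-valued. The images of $F$ cut the plane into vertices, open edges and open triangles. Each such cell $e$ is mapped into $F$ by some $g_e \in G$, and $n=\sum_e g_e1_{C \cap e}$, a finite sum. Hence $n \in \cC$ and $\eu(n/3)=\eu(1_C)/3=1/3$, which is impossible.
\end{proof}

\subsubsection{The rigidity argument}

For two terms the analogous statement is immediate. If $f+gf=0$, then $g$ preserves the compact support of $f$, and so it has a fixed point. For three terms, we only learn that each copy of the support is covered by the other two.

We therefore treat translations as scalars. Equation~\eqref{eq:three} becomes a linear recurrence, over the field $K$, for the rotated copies of $f$. All these copies are supported in one disc. We first show that the recurrence then has solutions in \emph{finite} sums of translations, supported in a disc twice as large, for as many steps as we wish. This removes all irregularity from the problem, and shows that the products of the transition matrices have bounded exponents.

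Next we view these products as entire functions. Their exponential type is bounded, and the three circles theorem shows that they grow no faster on a large polydisc than at the origin. This forces an eigenvalue of the recurrence, which would normally vary with $\lambda$, to be constant. We obtain a formal power series that solves~\eqref{eq:three} with constant weights attached to the three terms. Its first few Taylor coefficients determine the angles. When $g_3$ reverses orientation they give one equation, and a second equation comes from the Newton polygons.

\subsubsection{Formal proof}

We prove Proposition~\ref{Prop:rigid} in five steps. The first three do not use~\eqref{eq:three}.

\medskip \noindent \textbf{Step 1: Passing to finite sums.} The count below is of the kind used by Tamari~\cite{Tamari} to find common multiples in group rings.

\begin{claim}\label{cl:finite}
Let $f_1,\ldots,f_n \in M$ be supported in the disc $|z| \leq a$, where $a>0$. Then the dual of their $K$-span is spanned by functionals $\theta$ with $\theta(f_1),\ldots,\theta(f_n) \in R_{2a}$.
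\end{claim}

\begin{proof}
Let $f=\sum q_if_i \neq 0$, where $q_i \in R$. It suffices to find such a functional with $\theta(f) \neq 0$. Let $x$ be the lexicographically largest point of the support of $f$. Choose a $\C$-linear functional $\phi$ on $M$ with $\phi(f) \neq 0$ that vanishes on all elements whose support misses $x$. For $e \in M$, define a function on the plane by $\tilde e(z)=\phi(t^{x-z}e)$. The map $e \mapsto \tilde e$ is $R$-linear, $\tilde e$ vanishes outside the support of $e$, and $\tilde f(x) \neq 0$.

Choose finitely many relations $\sum_i p_{ji}f_i=0$, with $p_{ji} \in R$, that span all $K$-linear relations among the $f_i$. Let $E$ be the group generated by $x$ and the exponents of all $p_{ji}$ and $q_i$. Identify $E$ with some $\Z^k$, give it the maximum norm $\|\cdot\|$, and let $c \geq 1$ bound the norms of these generators. Let $\nu_j(L)$ be the number of $z \in E$ with $|z| \leq ja$ and $\|z\| \leq L$. For some $L$ we have
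\begin{equation}\label{eq:count}
\nu_1(L)>n\,\bigl(\nu_2(L+2c)-\nu_2(L)\bigr).
\end{equation}
Indeed, the points of $E$ with $|z| \leq 2a$ are covered by finitely many discs of radius $a$ centred in $E$, so $\nu_2(L-c') \leq c'\nu_1(L)$ for a constant $c'$. If~\eqref{eq:count} always failed, we would have $\nu_2(L+2c) \geq (1+\frac{1}{nc'})\nu_2(L-c')$ for all $L$. But $\nu_2$ grows at most polynomially.

By~\eqref{eq:count}, there is a non-zero $s \in R_a$, whose exponents lie in $E$ and have norm at most $L$, such that all the functions $s\tilde f_i$ vanish on $\{z \in E: L<\|z\| \leq L+2c\}$. Let $y_i$ be the restriction of $s\tilde f_i$ to $\{z \in E:\|z\| \leq L\}$, regarded as an element of $R_{2a}$. For $p=p_{ji}$ or $p=q_i$, the product $py_i$ is the restriction of $ps\tilde f_i$ to $\{z \in E:\|z\| \leq L+c\}$. Hence $\sum_i p_{ji}y_i=0$ for all $j$, and $\theta(f_i)=y_i$ defines a functional. Moreover, $\theta(f)$ is the restriction of $s\tilde f$ to the same set. It does not vanish at $x+z$, where $z$ is the lexicographically largest exponent of $s$.
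\end{proof}

\noindent \textbf{Step 2: A common denominator.}

\begin{claim}\label{cl:den}
Let $\sigma$ be a rotation of infinite order. Let $\mathbf f$ be a column of $r$ elements of $M$ that form a basis of a $\sigma$-invariant $K$-space, and write $\sigma^n\mathbf f=T_n\mathbf f$. Then there are $0 \neq Q \in R$ and constants $b,C$ such that for all $n \geq 1$, every entry $h$ of $QT_n$ lies in $R_b$ and satisfies $\|h\|_1 \leq C^n$.
\end{claim}

\begin{proof}
Let the entries of $\mathbf f$ be supported in $|z| \leq a$. Given $N$, apply Claim~\ref{cl:finite} to the entries of $\mathbf f,\ldots,\sigma^N\mathbf f$. Evaluating $r$ independent functionals on $\mathbf f$ gives an invertible matrix $X$ such that $X,T_1X,\ldots,T_NX$ have entries in $R_{2a}$. With $\Delta_N=\det X \neq 0$, Cramer's rule gives
\begin{equation}\label{eq:Delta}
\Delta_N \in R_{2ar}, \qquad \Delta_NT_n \mbox{ has entries in } R_{2ar} \quad (1 \leq n \leq N).
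\end{equation}

We have $T_{i+m}=\sigma^i(T_m)T_i$. Let $q$ be a common denominator of $T_1$ and $T_1^{-1}$, and put $q_i=\sigma^iq$. Then $q_0\cdots q_{m-1}$ is a common denominator of $T_m$ and $T_m^{-1}$. If $q_i$ and $q_j$ are not coprime, their Newton polygons have parallel edges. As $\sigma$ has infinite order, there is an $n_0$ such that $q_i$ and $q_j$ are coprime whenever $|i-j|>n_0$.

Suppose that a non-unit $p$ divides $\den(T_m)$ and is coprime to $q_{-1}\cdots q_{-n_0}$. Since $p$ divides $q_0\cdots q_{m-1}$, it is coprime to all $q_j$ with $j<0$. Thus $\sigma^ip$ is coprime to $\den(T_i^{-1})$. It divides the denominator of $\sigma^i(T_m)=T_{i+m}T_i^{-1}$, and so it divides $\den(T_{i+m})$. Furthermore, $p,\sigma^mp,\sigma^{2m}p,\ldots$ are pairwise coprime. The product of the first $J$ of them therefore divides $\Delta_{Jm}$. The perimeter of its Newton polygon tends to infinity with $J$, contrary to~\eqref{eq:Delta}.

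So every non-unit divisor of $\den(T_m)$ has a common factor with $q_{-1}\cdots q_{-n_0}$. It follows that $\den(T_m)$ is coprime to $q_i$ for $i \geq n_0$, and hence divides $Q=q_0\cdots q_{n_0-1}$. The identity $\Delta_n(QT_n)=Q(\Delta_nT_n)$ and~\eqref{eq:Delta} now show that the entries of all $QT_n$ lie in one $R_b$.

Finally, write $q$ as a monomial times $1-q'$, where the exponents of $q'$ lie strictly on one side of a line through $0$. For $h \in R_b$ we have
\[
h=(1+q'+\cdots+q'^{\,l-1})(1-q')h+q'^{\,l}h.
\]
If $l$ is large in terms of $q$ and $b$, the last term has no exponent with $|z| \leq b$. Hence $\|h\|_1 \leq C'\|qh\|_1$ on $R_b$. By rotation, the same holds with $q_n$ in place of $q$. Since $q_n\,QT_{n+1}=\sigma^n(qT_1)\,QT_n$, the norms grow at most exponentially.
\end{proof}

\noindent \textbf{Step 3: A formal solution.}

\begin{claim}\label{cl:formal}
Let $P$ be a finitely generated subgroup of the unit circle, and let $S$ be a finite non-empty set of non-zero elements of $M$. Suppose that the $K$-span $V$ of $\{\sigma_\rho f:\rho \in P,\ f \in S\}$ has finite dimension. Then there are a homomorphism $\chi:P \to \C^*$ and a non-zero $K$-linear map $\Theta:V \to \cL$ such that
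\[
\Theta\sigma_\rho=\chi(\rho)\,\sigma_\rho\Theta \quad (\rho \in P), \qquad \Theta(S) \subset \C[w,w^{-1}]((\lambda)).
\]
If $P$ is finite, we can take $\chi=1$.
\end{claim}

\begin{proof}
Let $P$ be finite, and take any non-zero functional $\theta:V \to K$. Distinct automorphisms of $K$ are linearly independent, so $\Theta=\sum_\rho\sigma_\rho\circ(c\theta)\circ\sigma_\rho^{-1}$ is non-zero for some $c \in K$. Multiplying by a $P$-invariant common denominator gives $\Theta(S) \subset R$. From now on $P$ is infinite, and $r=\dim V$.

\medskip \noindent \emph{An invariant free module.} Fix a rotation $\sigma$ from $P$ of infinite order. Enlarge $S$ so that it spans $V$, and extend scalars from $K$ to the field of fractions of $\cO$. Let $\Lambda_0$ be the $\cO$-module generated by all $\sigma^nf$, with $n \in \Z$ and $f \in S$. Claim~\ref{cl:den}, applied to $\sigma^{\pm1}$ and to each basis contained in $S$, shows that $\Lambda_0$ is finitely generated. Let $\Lambda$ be its reflexive hull, which is free of rank $r$.

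We check that $\sigma_\rho\Lambda=\Lambda$ for every $\rho \in P$. The primes of height one at which $\Lambda_0$ and $\sigma_\rho\Lambda_0$ differ form a finite $\sigma$-invariant set. Such a prime $(p)$ is invariant under a power of $\sigma$. For $k \in \Z$, let $p_k$ be the sum of the terms of $p$ in the monomials $\xi_1^a\xi_2^b$ with $a-b=k$. The $p_k$ are eigenvectors of this power of $\sigma$ with distinct eigenvalues. So $p_k \in (p)+\fm^N$ for all $N$, and $p_k \in (p)$ by Krull's intersection theorem. A non-zero $p_k$ is a monomial times a unit, and thus $(p)$ is $(\xi_1)$ or $(\xi_2)$. But the local rings at these two primes contain $K$, so both modules localize to the span of $V$. Hence there is no such prime.

\medskip \noindent \emph{A growth estimate.} Let $\rho \in P$ have infinite order, and let $\mathbf e$ be any basis of $\Lambda$. Write $\sigma_\rho^n\mathbf e=H_n\mathbf e$, so that $H_n=\sigma_\rho^{n-1}(H_1)\cdots H_1$. Let $\varrho$ be the spectral radius of $H_1(0)$, which does not depend on $\mathbf e$. We show that for all small $\varepsilon$,
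\begin{equation}\label{eq:growth}
\limsup_n\|H_n\|_\varepsilon^{1/n} \leq \varrho .
\end{equation}

Take a basis $\mathbf f \subset S$ of $V$, and let $G_n=QT_n$ be given by Claim~\ref{cl:den} for $\sigma_\rho$. These matrices are entire, and $\|G_n\|_\varepsilon \leq rC^ne^{2b\varepsilon}$ for all $\varepsilon>0$. By the three circles theorem, $\log\|G_n\|_\varepsilon$ is a convex increasing function of $\log\varepsilon$. Therefore $\ell=\limsup_n\frac1n\log\|G_n\|_\varepsilon$ is convex, non-decreasing and bounded above as a function of $\log\varepsilon$. So it does not depend on $\varepsilon$.

If $\mathbf e=U\mathbf f$, then $H_n=\sigma_\rho^n(U)\,G_n\,(QU)^{-1}$. For small $\varepsilon$, two applications of~\eqref{eq:division} give $\|H_n\|_{\varepsilon/4} \leq C_\varepsilon\|G_n\|_\varepsilon$, and similarly $\|G_n\|_{\varepsilon/4} \leq C_\varepsilon\|H_n\|_\varepsilon$. Hence the left side of~\eqref{eq:growth} equals $e^\ell$ for all small $\varepsilon$. Choose an operator norm in which $\|H_1(0)\|$ is close to $\varrho$, and let $\varepsilon \to 0$. This proves~\eqref{eq:growth}.

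\medskip \noindent \emph{A normal form.} We use a Poincar\'e--Dulac reduction. Each finite-dimensional complex space $\Lambda/\fm^N\Lambda$ is a direct sum of generalized joint eigenspaces of $P$, and the quotient maps between these spaces are surjective on each eigenspace. So the completion of $\Lambda$ has a basis $\hat e_1,\ldots,\hat e_r$ such that, modulo every $\fm^N$, the vector $\hat e_i$ lies in the generalized eigenspace of a character $\chi_i$.

Let $\iota(\rho)=\rho$. The vector $\xi_1^a\xi_2^b\hat e_j$ belongs to the character $\iota^{a-b}\chi_j$. Thus it can occur in $\sigma_\rho\hat e_i$ only if $\chi_i/\chi_j=\iota^{a-b}$. As $\iota$ has infinite order, there are integers $k_i$ such that this equality implies $a-b=k_i-k_j$. In the basis $e_i'=w^{-k_i}\hat e_i$ of $\cL\otimes_KV$ we then have
\[
\sigma_\rho\mathbf e'=B_\rho(\lambda)\,\mathbf e', \qquad B_\rho \in \mathrm{GL}_r(\C[[\lambda]]).
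\]
These matrices do not involve $w$, and so $\rho \mapsto B_\rho$ is a homomorphism. The eigenvalues of $B_\rho(0)$ are $\rho^{-k_i}\chi_i(\rho)$, and its spectral radius is $\varrho$.

\medskip \noindent \emph{A constant eigenvalue.} Let $\rho$ have infinite order, and let the Puiseux series $x(\lambda)$ be an eigenvalue of $B_\rho$ with $|x(0)|=\varrho$. We show that $x$ is constant. Otherwise $x=x(0)(1+c\lambda^s+\cdots)$, with $c \neq 0$ and $s>0$. Fix an integer $N>rs$, and let $B$ be the truncation of $B_\rho$ modulo $\lambda^N$. The value at $x$ of the characteristic polynomial of $B$ has order at least $N$. Hence $B$ has an eigenvalue, given by a convergent Puiseux series, that agrees with $x$ below order $N/r$. On a ray where $c\lambda^s>0$, this gives $\varrho(B(\lambda)) \geq \varrho+c'|\lambda|^s$ for small $\lambda$, with $c'>0$.

Choose the basis $\mathbf e$ of $\Lambda$ so that $e_i \equiv \hat e_i$ modulo $\fm^N$. In the basis $w^{-k_i}e_i$, the matrix of $\sigma_\rho$ is $B(\lambda)+O(|\lambda|^N)$, uniformly for $|w|=1$. The factors $w^{-k_i}$ do not change norms. By~\eqref{eq:perturb}, for small $\lambda$ on the ray,
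\[
\liminf_n\|H_n\|_{|\lambda|}^{1/n} \geq \varrho+c'|\lambda|^s-O(|\lambda|^{N/r})>\varrho,
\]
which contradicts~\eqref{eq:growth}.

The commuting matrices $B_\rho$ have joint eigenvalues $x_1(\rho),\ldots,x_r(\rho)$. The maps $\rho \mapsto \log|x_i(\rho)(0)|$ extend to linear forms on $P\otimes\mathbb{R}$. One of them, say the first, is maximal on a non-empty open cone. The elements of infinite order in this cone generate $P$, and so $\chi=x_1$ takes values in $\C^*$. Choose $0 \neq y \in \C((\lambda))^r$ with $B_\rho y=\chi(\rho)y$ for all $\rho$. The $\cL$-linear map given by $\Theta(e_i')=y_i$ has the required properties, since $S \subset \Lambda$.
\end{proof}

In both remaining steps, Claim~\ref{cl:formal} will give a series $\Phi=\sum_{j \geq 0}\lambda^j\Phi_j$, where the $\Phi_j$ are scalar or vector Laurent polynomials in $w$ and $\Phi_0 \neq 0$, such that
\begin{equation}\label{eq:formal}
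\mathbf D\Phi+\bigl(e^{\lambda(w+1/w)}-1\bigr)\Phi=0 .
\end{equation}
Here $\mathbf D$ multiplies the coefficient of $w^k$ by a scalar or a matrix $D_k$. Call $k$ \emph{resonant} if $D_k$ is not invertible. If $vw^k$ is a non-zero term of $\Phi_0$, then $D_kv=0$, so $k$ is resonant. Suppose that no two resonant indices differ by $1$ or $2$. Then the coefficient of $w^{k\pm1}$ in $\Phi_1$ is $-D_{k\pm1}^{-1}v$, and the coefficient of $\lambda^2w^k$ in~\eqref{eq:formal} shows that
\begin{equation}\label{eq:second}
\bigl(I-D_{k+1}^{-1}-D_{k-1}^{-1}\bigr)v \ \mbox{ lies in the image of } D_k .
\end{equation}

\medskip \noindent \textbf{Step 4: The case $g_3(z)=z+1$.} Put $u_1=e^{-i\beta}$ and $u_2=e^{i\gamma}$, and let $P$ be the group that they generate.

\begin{claim}
The $K$-span of $\{\sigma_\rho f:\rho \in P\}$ has finite dimension.
\end{claim}

\begin{proof}
Let $\rho_{j,k}=e^{i(j\alpha+k\beta)}$ and $f_{j,k}=\sigma_{\rho_{j,k}}f$. Rotating~\eqref{eq:three}, we get
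\begin{equation}\label{eq:pascal}
f_{j,k}=-t^{-\rho_{j,k}}\,(f_{j,k-1}+f_{j+1,k-1}).
\end{equation}
Let $V_k$ be the span of $\{f_{j,k}:j \in \Z\}$. Suppose that the $f_{j,0}$ satisfy a non-trivial linear relation. Its rotations by multiples of $\alpha$ show that $V_0$ has finite dimension. All the $V_k$ have the same dimension and $V_k \subset V_{k-1}$, so they coincide, and we are done.

Suppose that the $f_{j,0}$ are independent. By~\eqref{eq:pascal}, the coefficient of $f_{j',0}$ in $f_{j,2n}$ is a sum of monomials with coefficient $1$, one for each path from $(j,2n)$ to $(j',0)$ with steps $(0,-1)$ and $(1,-1)$. Let $\Delta$ be the determinant of the coefficients of the $f_{2i'+n,0}$ in the $f_{2i,2n}$, where $0 \leq i,i'<n$. Disjoint paths preserve the order of their endpoints. So by the Lindstr\"om--Gessel--Viennot lemma~\cite{GV}, $\Delta$ is the sum of the monomials of all families of $n$ disjoint paths, and there is no cancellation.

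Consider the families in which the $i$-th path passes through $(2i+l,2n-2l)$ for $l=0,\ldots,n$. They are disjoint, and are described by $n^2$ independent binary choices. Each choice changes the exponent by a fixed vector of length $\delta=|e^{i\alpha}-1|>0$. Hence the Newton polygon of $\Delta$ has horizontal or vertical width at least $\delta n^2/2$.

On the other hand, the $f_{2i,2n}$ lie in the span of $f_{0,0},\ldots,f_{4n-1,0}$. Apply Claim~\ref{cl:finite} to these $5n$ elements, and choose $4n$ independent functionals. The determinant $p$ of their values on the $f_{j,0}$ is non-zero. Replacing each $f_{2i+n,0}$ by $f_{2i,2n}$ changes the determinant to $p\Delta$, and so $p\Delta \in R_{8an}$, where $a$ depends only on $f$. Thus $\delta n^2/2 \leq 16an$, which fails for large $n$.
\end{proof}

Apply Claim~\ref{cl:formal} with $S=\{f\}$. The series $\Phi=\Theta(f)$ is non-zero. After multiplication by a power of $\lambda$, it satisfies~\eqref{eq:formal} with
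\[
D_k=1+x_k+y_k, \qquad x_k=\chi(u_1)u_1^k, \qquad y_k=\chi(u_2)u_2^k .
\]
If no two resonant indices differ by $1$ or $2$, then~\eqref{eq:second} gives $(D_{k+1}-1)(D_{k-1}-1)=1$ for some resonant $k$. That is,
\[
x_k^2+y_k^2+2x_ky_k\cos\alpha=1=(x_k+y_k)^2,
\]
which is impossible as $\cos\alpha \neq 1$. So two resonant indices differ by $1$ or $2$.

If $P$ is finite, then $\chi=1$, and $k$ is resonant only if $\{u_1^k,u_2^k\}=\{\omega,\omega^2\}$. It follows that $u_1^6=u_2^6=1$, as required. The next claim completes Step~4.

\begin{claim}
The group $P$ is finite.
\end{claim}

\begin{proof}
Suppose that $P$ is infinite. If $k$ and $k+j \neq k$ are resonant, then
\[
x_k(u_1^j-1)+y_k(u_2^j-1)=0 \qquad \mbox{and} \qquad x_k+y_k=-1.
\]
If two of the points $1,u_1^j,u_2^j$ coincided, all three would, and $P$ would be finite. So they form a triangle, which is determined by $x_k/y_k$ up to direct similarity. Being inscribed in the unit circle, it is determined completely, and hence so is $j$. Thus there are exactly two resonant indices. If they are adjacent, the coefficients of $\lambda$ in~\eqref{eq:formal} at these two indices give $\Phi_0=0$. So they differ by $2$. Multiplying $\Phi$ by a power of $w$ and changing $\chi$ accordingly, we may assume that they are $\pm1$.

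\medskip \noindent \emph{The numbers $D_k$.} Put $s=u_1+u_2$ and $p=u_1u_2$. The sequence $d_k=D_k-1$ satisfies $d_{k+1}=sd_k-pd_{k-1}$ and $d_{\pm1}=-1$. If $s=0$, this gives $p=-1$, and then $u_1,u_2 \in \{\pm1\}$. So $s \neq 0$. Put
\[
c=(1+p)/s, \qquad \kappa=c-1, \qquad z=(s+p)/2.
\]
Then $c$ is real, $(c+1)s=2z+1$ and $(c+1)p=2cz-1$. The recurrence gives
\[
D_0=-\kappa, \qquad D_2=2\kappa z, \qquad D_3=s^2(c+1)\kappa, \qquad D_{-k}=\overline{D_k}.
\]
In particular, $\kappa$, $z$, $c+1$ and $2z+1$ are non-zero.

\medskip \noindent \emph{The equations.} The terms $\lambda^jw^k$ of $\Phi$ with $j+k$ odd form a solution of~\eqref{eq:formal} by themselves. By induction on $j$, they have $|k| \leq j+1$. Multiplying this solution by $\lambda$, we obtain a power series $\sum m_{ab}\,\xi_1^a\xi_2^b/(a!\,b!)$ with $m_{00}=0$, in which $m=m_{10}$ and $n=m_{01}$ are not both zero. Equation~\eqref{eq:formal} becomes
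\[
(\mathrm E_{ab}) \qquad\qquad (D_{a-b}-1)\,m_{ab}+\sum_{i \leq a}\sum_{j \leq b}\binom ai\binom bj m_{ij}=0 .
\]

\noindent \emph{Degrees two and three.} In degree two we get $m_{20}=-m/(\kappa z)$, $m_{02}=-n/(\kappa\bar z)$ and $m_{11}=(m+n)/\kappa$. The equations $(\mathrm E_{21})$ and $(\mathrm E_{12})$ are
\begin{equation}\label{eq:deg3}
m_{20}+2m_{11}+2m+n=0, \qquad m_{02}+2m_{11}+m+2n=0 .
\end{equation}
They reduce to $pm+zn=0$ and $\bar zm+\bar pn=0$. Hence $|z|=1$. Now $|2cz-1|=|c+1|$ gives $c=0$ or $3c=2(1+z+1/z)$. The latter holds for $c=0$ as well, since then $p=-1$, $s$ is imaginary and $\mathrm{Re}\,z=-1/2$. With $Y=2z^2-z+2$, we obtain
\[
\kappa=\frac{Y}{3z}, \quad s=\frac{3z}{z+2}, \quad p=\frac{z(2z+1)}{z+2}, \quad D_2=\frac{2Y}{3}, \quad D_3=\frac{(2z+1)Y}{z+2}.
\]
Scale the solution so that $m=z+2$ and $n=-(2z+1)$. Then $(\mathrm E_{11})$ and $(\mathrm E_{30})$ give
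\[
m_{11}=\frac{3z(1-z)}{Y}, \qquad m_{30}=\frac{3(z+2)^2(1-z)}{Y^2}.
\]

\noindent \emph{Degrees four and five.} Using~\eqref{eq:deg3}, we write $(\mathrm E_{31})$, $(\mathrm E_{22})$ and $(\mathrm E_{32})$ as
\begin{align*}
D_2m_{31}&=-m_{30}-3m_{21}+3m_{11}+3m+2n,\\
\kappa m_{22}&=2m_{21}+2m_{12}-m-n,\\
0&=2m_{31}+3m_{22}+m_{30}+6m_{21}+3m_{12}-2m_{11}-4m-3n .
\end{align*}
Put $W=3(c+1)(pm_{21}+zm_{12})/\kappa$. Substituting the first two equations into the third gives $W/z+F(z)=0$, where
\begin{align*}
F(z)&=\Bigl(1-\frac3Y\Bigr)m_{30}+\Bigl(\frac9Y-5\Bigr)m_{11}+\frac{3(4-z)}{Y}-(5-2z)\\
&=\frac{2(1-z)^2(2z+1)(4z^4+5z^3+3z^2-z-2)}{Y^3}.
\end{align*}
To obtain $(\mathrm E_{23})$, we exchange the two indices and replace $D_k$ by $D_{-k}$. The substitution $z \mapsto 1/z$ takes $D_k$ to $D_{-k}$, $p$ to $1/p$, and $(m,n)$ to $-(n,m)/z$. So $(\mathrm E_{23})$ reads $W/p-zF(1/z)=0$. Eliminating $W$, we get
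\[
0=F(z)+pF(1/z)=\frac{4(2z+1)(z^3-1)^2}{Y^3}.
\]
Thus $z^3=1$, and $(s,p)$ is $(1,1)$ or $(\pm i\sqrt3,-1)$. In each case $u_1$ and $u_2$ are sixth roots of unity, a contradiction.
\end{proof}

\noindent \textbf{Step 5: The case $g_3(z)=\bar z+1$.} Put $\psi_{2j}=j\alpha$, $\psi_{2j+1}=j\alpha+\beta$ and $\rho_k=e^{i\psi_k}$. Let $f_k=\sigma_{\rho_k}f$ for even $k$, and $f_k=\sigma_{\rho_k}f^*$ for odd $k$. The rotations of~\eqref{eq:three} and of its mirror image give
\begin{equation}\label{eq:rec}
f_{k-1}+f_{k+1}+t^{\rho_k}f_k=0 \qquad (k \in \Z).
\end{equation}
So the $f_k$ span a space of dimension at most two, and Claim~\ref{cl:formal} applies to $S=\{f_0,f_1\}$ and the group generated by $e^{i\alpha}$. Choose $x$ with $x^2=\chi(e^{i\alpha})$. The series $x^{-k}\sigma_{\rho_k}^{-1}\Theta(f_k)$ depends only on the parity of $k$. Let $\Phi$ be the column of these two series, the even one first, multiplied by a suitable power of $\lambda$. By~\eqref{eq:rec}, it satisfies~\eqref{eq:formal} with
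\[
D_k=\begin{pmatrix}1&c_ke^{-ik\varphi}\\ c_ke^{ik\varphi}&1\end{pmatrix}, \qquad c_k=xe^{ik\alpha/2}+x^{-1}e^{-ik\alpha/2}, \qquad \varphi=\frac{\gamma-\beta}2 .
\]
An index $k$ is resonant exactly when $x^2e^{ik\alpha} \in \{\omega,\omega^2\}$. If $\alpha=\pi$, then $\chi=1$ and no index is resonant, contrary to $\Phi_0 \neq 0$. So $0<\alpha<\pi$.

\begin{claim}\label{cl:cos}
Either $\alpha$ is a multiple of $\pi/3$, or $2\cos\alpha+\cos\beta+\cos\gamma=0$.
\end{claim}

\begin{proof}
If two resonant indices differ by $1$ or $2$, then $e^{6i\alpha}=1$. Otherwise~\eqref{eq:second} holds for some resonant $k$. Choosing the sign of $x$ suitably, we have $c_k=1$, and $v$ is a multiple of $(1,-e^{ik\varphi})$. The numbers $c_\pm=c_{k\pm1}$ are real, with $c_++c_-=2\cos(\alpha/2)$ and $c_+c_-=2\cos\alpha-1$. The matrix $D_k$ is Hermitian, so its image is orthogonal to $v$. Thus~\eqref{eq:second} gives
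\[
\frac{1+c_+\cos\varphi}{1-c_+^2}+\frac{1+c_-\cos\varphi}{1-c_-^2}=1 .
\]
Equivalently, $(1-c_+c_-)\bigl(1+c_+c_-+(c_++c_-)\cos\varphi\bigr)=0$. The first factor is non-zero, and the second equals $2\cos\alpha+\cos\beta+\cos\gamma$.
\end{proof}

\begin{claim}\label{cl:tie}
There is an integer $q \geq 0$ with $q\alpha<\pi$ such that $\beta+q\alpha$ or $\gamma+q\alpha$ is congruent to $\pi$ modulo $2\pi$.
\end{claim}

\begin{proof}
Suppose not. In particular, $\cos(\beta/2)$ and $\cos(\gamma/2)$ are non-zero. Put $\tau_k=\cos(\psi_k-\zeta)$. We choose $\zeta$ outside a countable set, so that $\tau_k=\pm\tau_j$ only if $\rho_k=\pm\rho_j$, with the same sign. Call $k$ \emph{good} if $\tau_k+\tau_{k+1}>0$, and \emph{bad} otherwise.

For $k$ of a fixed parity, $\tau_k+\tau_{k+1}$ is never zero, and is a constant times the cosine of an angle that advances by $\alpha$ at each step. This has two consequences. First, $\sum\max(0,\tau_k+\tau_{k+1})$ diverges in both directions. Second, if $q+1$ consecutive indices of the same parity are bad, then $q\alpha<\pi$. We deduce that
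\begin{equation}\label{eq:notie}
\tau_k \neq (-1)^{k-j}\tau_j \quad \mbox{whenever $j<k$ and $j,\ldots,k-1$ are all bad.}
\end{equation}
Indeed, equality would give $\psi_k-\psi_j \equiv (k-j)\pi$ modulo $2\pi$. If $k-j=2q$, this says that $q\alpha \equiv 0$, while $0<q\alpha<\pi+\alpha$. If $k-j=2q+1$, then $q\alpha<\pi$, and we contradict our assumption.

Let $n$ be large. All $f_k$ are non-zero, so a generic complex combination of functionals from Claim~\ref{cl:finite} gives non-zero $y_{-n},\ldots,y_n \in R_{2a}$ that satisfy~\eqref{eq:rec}. Let $h_k$ be the maximum of $\mathrm{Re}(e^{-i\zeta}z)$ over the exponents $z$ of $y_k$. Then $|h_k| \leq 2a$. Put $\delta_k=h_{k+1}-h_k$. The extreme terms in~\eqref{eq:rec} must cancel, and so the maximum of
\[
-\delta_{k-1}, \qquad \delta_k, \qquad \tau_k
\]
is attained at least twice.

Fix a good index $l$, independently of $n$. Then $-\delta_l<\tau_{l+1}$ or $\delta_l<\tau_l$. Reversing the order of the indices exchanges these cases, so assume the first. It gives $\delta_{l+1}=\tau_{l+1}$. We show by induction, for $l<k<n$, that $\delta_k \geq \tau_k$ and that $\delta_k=(-1)^{k-j}\tau_j$ for some $j \leq k$ such that $j,\ldots,k-1$ are all bad. If this holds for a good $k$, then $-\delta_k \leq -\tau_k<\tau_{k+1}$. If it holds for a bad $k$, then $-\delta_k \neq \tau_{k+1}$ by~\eqref{eq:notie}. In both cases $\delta_{k+1}=\max(-\delta_k,\tau_{k+1})$, and the induction continues.

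It follows that $h_{k+2}-h_k \geq \max(0,\tau_k+\tau_{k+1})$ for $l<k \leq n-2$. The sum of the left sides is at most $8a$, while the sum of the right sides tends to infinity with $n$. This is a contradiction.
\end{proof}

If $\alpha$ is a multiple of $\pi/3$, then Claim~\ref{cl:tie} shows that $\beta$ and $\gamma$ are too. Otherwise, Claims~\ref{cl:cos} and~\ref{cl:tie} give
\[
2\cos\alpha=\cos q\alpha+\cos(q+1)\alpha, \qquad 0 \leq q\alpha<\pi .
\]
For $q=0$ this says that $\cos\alpha=1$, and for $q=1$ that $\alpha=2\pi/3$. Both are excluded. For $q \geq 2$ we have $\alpha<\pi/2$, so $q\alpha$ and $(q+1)\alpha$ lie strictly between $\alpha$ and $2\pi-\alpha$, and the right side is too small. Proposition~\ref{Prop:rigid} is proved, and with it Theorem~\ref{Thm:main}. \hfill$\Box$

\section{Proof of Theorem~\ref{Thm:disc}}
\label{sec:disc}

Let $\D$ be the closed unit disc. Throughout this section, ``negligible'' means either always null or always meagre.

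\medskip \noindent \textbf{Theorem~\ref{Thm:disc} (Restatement).} \emph{If $g_1A,g_2A,g_3A$ partition $\D$ up to a negligible set, then the three points $c_i=g_i^{-1}(0)$ coincide.}

\medskip The assertion about tilings follows. Two tiles intersect in a nowhere dense set, so the congruences between the tiles fix the centre. Hence the centre lies in every tile, and if it were interior to one tile, it would be interior to all of them.

\begin{proof}
Suppose that the $c_i$ are not all equal. After deleting a negligible part of $A$, we may assume that $A \subset \Omega=\bigcap_i(c_i+\D)$. The closed sets $g_i\Omega$ cover $\D$.

\medskip \noindent \textbf{Step 1: Reaching the normal form.} We start with a comparison of boundary arcs, as in~\cite{Richter08,KLV}.

\begin{claim}\label{cl:two}
Two of the points $c_i$ coincide.
\end{claim}

\begin{proof}
Let $N_i$ be the closed set of unit vectors $n$ with $c_i+n \in \Omega$. Congruent copies of $N_1,N_2,N_3$ cover the unit circle. If $c_j \neq c_i$, then $\langle n,c_j-c_i\rangle>0$ for all $n \in N_i$. So if the $c_i$ are distinct, the $N_i$ are pairwise disjoint proper closed subsets of the circle. Their total length is then less than $2\pi$, a contradiction.
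\end{proof}

Say $c_1=c_2 \neq c_3$, so that $g=g_2g_1^{-1}$ fixes $0$. Suppose that $g$ is a reflection. It exchanges the first two pieces, and so preserves the third up to a negligible set. Hence the reflection $h=g_3^{-1}gg_3$ fixes $c_3$ and preserves $A$ up to a negligible set. Replace $g_2$ by $g_2h$. The new point $c_2$ is $hc_1 \neq c_3$, so it equals $c_1$ by Claim~\ref{cl:two}, applied to the new isometries. We may therefore assume that $g$ is a rotation. It is not the identity, since $A$ is not negligible. After changing coordinates and rescaling, $g_1,g_2,g_3$ are in normal form, and $\D$ is a disc of some radius $a$ centred at $0$.

\medskip \noindent \textbf{Step 2: Finding the angles.} Let $\cN$ consist of the functions in $\cF$ that agree near each point, outside a negligible set, with a linear combination of indicators of discs of radius $a$. This subspace is local, and contains $\sum_i g_i1_A$.

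\begin{claim}
$1_A \notin \cN$.
\end{claim}

\begin{proof}
Suppose that $1_A \in \cN$, and let $S$ be a circle of radius $a$. In a representation of $1_A$ near a point of $S$, the coefficient of the disc bounded by $S$ is the jump across $S$ at nearby points that lie on none of the other circles. So this coefficient is well defined and locally constant along $S$. It is zero, since $S \not\subset \Omega$. Hence $1_A$ is locally constant up to negligible sets. As $A$ is bounded, it is negligible, a contradiction.
\end{proof}

By Proposition~\ref{Prop:rigid}, $e^{-i\beta}$ and $e^{i\gamma}$ are sixth roots of unity. The sets $g_i\Omega \cap \partial\D$ cover $\partial\D$, and they lie in the open half circles centred at the directions $-e^{-i\beta}$, $-e^{i\gamma}$ and $1$. This is possible only if $\{e^{-i\beta},e^{i\gamma}\}=\{e^{\pm i\pi/3}\}$. Since $0<\alpha \leq \pi$, we have $g_1(z)=e^{-i\pi/3}z$ and $g(z)=\omega z$.

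\medskip \noindent \textbf{Step 3: A parity argument.} Put $A_1=g_1A$ and $k=gg_3g_1^{-1}$. The three pieces are $A_1$, $gA_1$ and $g^{-1}kA_1$. Here $k(z)=\omega-z$ or $k(z)=\omega+e^{i\pi/3}\bar z$. In both cases $k$ is an involution, and the group $\Gamma$ generated by $g$ and $k$ preserves $\Z[\omega]$.

On $\Z[\omega]/(1-\omega)=\Z/3\Z$, the map $g$ acts trivially and $k$ acts by $j \mapsto 1-j$. A word in $g$ and $k$ that fixes $0$ thus contains $k$ an even number of times, and its linear part is a power of $g$. So the stabilizer of $0$ in $\Gamma$ has order $3$.

Let $\nu(x)$ be the number of points of the orbit $\Gamma0$ within distance $a$ of $x$. It changes by one when $x$ crosses $\partial\D$ at a generic point, so it is odd on some open set. Choose $x$ in this set so that $\Gamma$ acts freely on $X=\Gamma x$, and the three pieces partition $X \cap \D$ exactly. Then
\[
3\,|X \cap A_1|=|X \cap \D|=3\nu(x).
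\]
The set $X \cap \D$ consists of $\nu(x)$ orbits of $g$. Each of them contains at most one point of $A_1$, because $A_1$ and $gA_1$ are disjoint on $X$. So each contains exactly one, and the third piece coincides on $X$ with $g^{-1}A_1$. Therefore $k$ maps $X \cap A_1$ to itself. But $k$ is an involution without fixed points in $X$, and $|X \cap A_1|=\nu(x)$ is odd. This contradiction proves the theorem.
\end{proof}

\section{Open problems}

Claims~\ref{cl:finite}--\ref{cl:formal} do not depend on the number of pieces, but Steps~4 and~5 use the fact that there are three. We do not know whether some convex body in the plane is $4$-divisible. The proof also uses the commutativity of plane rotations, and we do not know whether Theorem~\ref{Thm:main} holds for all convex bodies in $\mathbb{R}^3$.

\end{document}
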